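\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T^d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\FN}{\mathbf G_{\rm FN}}
\newcommand{\amin}{a_{\min}}
\newcommand{\amax}{a_{\max}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\title{Sharp Learning Rates for Neural Operators in the Darcy Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast least squares over the encoder-decoder network class FrameNet learns the map from a conductivity $a$ to the solution of $-\nabla\cdot(a\nabla u)=f$ on the $d$-dimensional torus, given $n$ noisy input-output pairs. For conductivities in a ball of $H^s$ with $s>3d/2+1$, Reinhardt, Wang and Zech obtained the mean squared $L^2$-error $n^{-(2s+2-3d)/(2s+2-d)+\tau}$, with $\tau>0$ arbitrary. We prove that the same architecture attains $n^{-(2s+2)/(2s+2+d)+\tau}$ for all $s\ge d/2$ and all distributions of uniformly elliptic inputs. This exponent is optimal among FrameNet classes for every nonzero smooth source, and among all estimators if the source ranges over a ball of $H^{s-1}$. The range of $s$ is optimal too, since for $s<d/2$ the rate fails at high contrast. For the $H^1$-loss we determine the best contrast-independent exponent for every $s>0$. It drops by one full derivative at $s=d/2$.
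\end{abstract}

\tableofcontents

\section{Introduction}
Operator learning seeks to recover a map between function spaces from examples. In its statistical form, one observes pairs
\[
(a_i,y_i),\qquad y_i=G_0(a_i)+\sigma\varepsilon_i,\qquad i=1,\dots,n,
\]
with random inputs $a_i\sim\gamma$ and noise $\varepsilon_i$, and fits a neural operator by least squares. Reinhardt, Wang and Zech \cite{RWZ} developed a convergence theory for such empirical risk minimizers (ERMs). For holomorphic $G_0$ and the FrameNet architecture of \cite{HSZ}, they obtained rates that are algebraic in $n$.

Their principal example is the Darcy problem
\begin{equation}\label{eq:darcy}
-\nabla\cdot(a\nabla u)=f\quad\text{on }\T,\qquad \int_{\T}u=0,
\end{equation}
where $d\ge2$, $G_0(a)=u$, and $f$ has mean zero, as solvability requires. Suppose that $f$ is smooth and that
\begin{equation}\label{eq:supp}
\operatorname{supp}\gamma\subseteq\{a:\ a\ge\amin>0,\ \|a\|_{H^s}\le R\}.
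\end{equation}
By \cite[Theorem 1.1]{RWZ}, for $s>3d/2+1$ and $\tau>0$ there are FrameNet classes whose ERMs $\hat G_n$ satisfy
\begin{equation}\label{eq:old}
\E\int\|\hat G_n(a)-G_0(a)\|_{L^2}^2\,d\gamma(a)\le Cn^{-\frac{2s+2-3d}{2s+2-d}+\tau}.
\end{equation}
Slower rates are given there for $s>3d/2$. The purpose of this paper is to find the optimal exponent and its range of validity.

\subsection{Outline and Contributions}
For the $L^2$-loss our results read as follows. Precise statements are in Section~\ref{sec:main}.

\begin{theorem}[Informal]\label{thm:intro}
Let $d\ge2$, $s>d/2$ and $\tau>0$, and let $f$ be smooth. For every $\gamma$ satisfying \eqref{eq:supp}, any ERM over the sparse ReLU FrameNet class of \cite{RWZ} with size of order $n^{d/(2s+2+d)}$ satisfies
\begin{equation}\label{eq:new}
\E\int\|\hat G_n(a)-G_0(a)\|_{L^2}^2\,d\gamma(a)\le Cn^{-\frac{2s+2}{2s+2+d}+\tau}.
\end{equation}
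For no $f\ne0$ does this statement hold with a better exponent, whichever FrameNet classes are used. No estimator has a better exponent uniformly over $f$ in a ball of $H^{s-1}$.

For uniformly bounded conductivities, \eqref{eq:new} also holds at $s=d/2$. For every $s<d/2$ it fails, for all FrameNet classes, once the contrast is large.
\end{theorem}

For example, the exponent rises from $3/5$ to $6/7$ when $d=2$ and $s=5$, and from $5/11$ to $14/17$ when $d=3$ and $s=6$. The rate \eqref{eq:new} is the classical one for estimating a single function in $H^{s+1}(\T)$. Thus the nonlinear dependence on an infinite-dimensional input does not affect the exponent.

The upper bound, proved in Section~\ref{sec:upper}, does not use holomorphy. We show that a network with nearly $K^d$ parameters can run a spectral solver with frequency cutoff $K$, by implementing the fast Fourier transform in its layers. The network clips the conductivity to an interval of ellipticity. This keeps it bounded on its whole input cube and makes the scheme stable for discontinuous $a$. The error is then governed by the integrability of $\nabla u$, which we estimate for every $s>0$.

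The lower bounds are in Section~\ref{sec:lower}. For one fixed operator there is no minimax problem, so we use a symmetry of the method: FrameNet classes are invariant under sign changes of their outputs. This reduces the problem to finding input distributions whose solutions are far from all subspaces of a given dimension. For $s<d/2$ we construct conductivities that concentrate the field near a small piece of an affine subspace of codimension two.

\subsection{Existing Results}
\paragraph{Approximation Theory for Neural Operators}
The approximation rates behind \eqref{eq:old} come from polynomial expansions of holomorphic maps \cite{HSZ}. Operator Barron regularity is another route \cite{CGHL}. Emulating an iterative solver is also an established idea, and we take it from Kovachki, Lanthaler and Mishra \cite{KLM}. They approximate the periodic Darcy operator by Fourier neural operators that unroll a Laplace-preconditioned iteration for a Fourier--Galerkin scheme. The iteration goes back to \cite{CG}, and related emulations appear in \cite{MS,Han}. The statistical rate requires an error bound without loss of derivatives, in the $L^2$-norm, for a plain feedforward network with bounded weights and nearly linear size. We prove such a bound. Our multiplication networks are a variant of Yarotsky's \cite{Yar}.

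\paragraph{Statistical Theory for Neural Operators}
We use the oracle inequality of \cite{RWZ} and its entropy bound, which builds on \cite{SH}. General Lipschitz operators admit no algebraic rates \cite{AMP}. Sample complexity bounds for Fourier neural operators are derived from spectral methods in \cite{CSW}. The survey \cite{BFN} asked whether the rates of \cite{RWZ} are optimal. Hoang, Wang and Zech \cite{HWZ} showed that they are minimax optimal over classes of holomorphic operators under a uniform product input measure, including a class associated with the Darcy problem. Our results show that the Darcy operators themselves are learned strictly faster. Lower bounds on the approximation error of linear decoders in terms of the output distribution were given in \cite{LMK}. Lemma~\ref{lem:sign} is a statistical counterpart that needs no restriction on the output dimension.

\paragraph{Elliptic Regularity}
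We rely on the theorems of De Giorgi, Nash and Moser \cite{GT} and of Meyers \cite{Mey}, and on interpolation inequalities from \cite{BM,Nir}. The angular profile in our counterexample follows the planar singular solutions of Kellogg \cite{Kel} and of Piccinini and Spagnolo \cite{PS}.

\subsection{Notation}
We write $\|\cdot\|_p$ for the $L^p(\T)$-norm, $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product, $\hat v(k)$ for Fourier coefficients, and $B_r$ for a ball of radius $r$. Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on the fixed parameters of Section~\ref{sec:setting} and on the small exponents $\tau,\nu$. They never depend on $n$, $K$, $a$ or $\gamma$. In the proof of Theorem~\ref{thm:lower} they may also depend on $f$. Throughout,
\[
\nu=0\ \text{ if }s>d/2,\qquad \nu>0\text{ is fixed and arbitrarily small if }s\le d/2 .
\]

Fix a smooth radial function $\chi:\R^d\to[0,1]$ with $\chi(x)=1$ for $|x|\le1/2$ and $\chi(x)=0$ for $|x|\ge1$. Let $\Pi_K$ be the Fourier multiplier with symbol $\chi(k/K)$. It is bounded on every $L^p$, uniformly in $K\ge1$, and $\|\nabla\Pi_Kv\|_\infty\lesssim K\|v\|_\infty$. The Besov space $\B^r=B^r_{2,\infty}(\T)$ has the norm
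\[
\|v\|_{\B^r}=\|v\|_2+\sup_{K\ge1}K^r\|v-\Pi_Kv\|_2 .
\]
We have $H^r\subset\B^r\subset H^{t}$ and $\|v-\Pi_Kv\|_{H^t}\lesssim K^{t-r}\|v\|_{\B^r}$ for $0\le t<r$.

\section{Regression for the Darcy Operator}
\subsection{Problem Formulation}\label{sec:setting}
Fix $d\ge2$, $s>0$, $t\in[0,1]$, $\sigma>0$, $R_f>0$ and $0<\amin<\min\{\amax,R\}$. The output space is $\Y=H^t(\T)$. Conductivities and sources are taken from
\begin{align*}
\A&=\{a:\ \amin\le a\le\amax,\ \|a\|_{H^s}\le R\},\\
\F&=\Big\{f:\ \textstyle\int f=0,\ \|f\|_{H^{\max\{s,d/2\}-1}}\le R_f\Big\}.
\end{align*}
We call $\amax/\amin$ the \emph{contrast}. If $s>d/2$ and $\amax$ is large, then $\A$ is the set in \eqref{eq:supp}, by the Sobolev embedding. For mean-zero $f\in H^{-1}$ let $G_f(a)$ be the solution of \eqref{eq:darcy}.

Given a probability measure $\gamma$ on $\A\subset L^2(\T)$, we observe
\[
a_i\overset{\rm iid}{\sim}\gamma,\qquad y_i=G_f(a_i)+\sigma\varepsilon_i,\qquad i=1,\dots,n,\quad n\ge2.
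\]
The $\varepsilon_i$ are i.i.d.\ and independent of the inputs. They are either Gaussian \emph{white noise} processes on $\Y$, or \emph{sub-Gaussian}, that is, centered $\Y$-valued variables with $\mathbb P(\|\varepsilon_i\|_\Y\ge x)\le2e^{-x^2/2}$.

\paragraph{Empirical Risk Minimization}
An ERM over a class $\mathbf G$ is a measurable choice of a minimizer of
\[
I_n(G)=\frac1n\sum_{i=1}^n\big(\|G(a_i)\|_\Y^2-2\langle G(a_i),y_i\rangle_\Y\big),\qquad G\in\mathbf G.
\]
The risk of an estimator is $\mathcal R_{f,\gamma}(\hat G_n)=\E\|\hat G_n-G_f\|^2_{L^2(\gamma)}$, where $\|G\|_{L^2(\gamma)}^2=\int\|G(a)\|_\Y^2\,d\gamma(a)$.

\paragraph{The FrameNet Class}
Let $(\xi_j)_{j\ge1}$ be the real tensor product trigonometric orthonormal basis of $L^2(\T)$. We order it so that $\mu_j=\max\{1,|k_j|\}\simeq j^{1/d}$ is nondecreasing, where $k_j$ is the frequency of $\xi_j$. We use the norms $\|v\|_{H^r}^2=\sum_j\mu_j^{2r}\langle v,\xi_j\rangle^2$; equivalent weights would serve equally well. Then $\eta_j=\mu_j^{-t}\xi_j$ is an orthonormal basis of $\Y$. The scaled encoder and the decoder of \cite[Sections 3.2 and 4.2]{RWZ} are
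\[
\mathcal E(a)=\big(R^{-1}\mu_j^s\langle a,\xi_j\rangle\big)_{j\ge1}\in[-1,1]^{\mathbb N},\qquad \mathcal D(c)=\sum_jc_j\eta_j .
\]

For $L,W,S,M,B\ge1$, the class $\FN(L,W,S,M,B)$ consists of the maps $\mathcal D\circ g\circ\mathcal E$, where $g$ is a feedforward ReLU network such that:
\begin{itemize}
\item $g$ has at most $L$ hidden layers, and all layers, including input and output, have width at most $W$;
\item $g$ has at most $S$ nonzero weights and biases, each of modulus at most $M$;
\item the Euclidean norm of $g$ is at most $B$ on the input cube $[-1,1]^{W_0}$, where $W_0$ is the input dimension.
\end{itemize}
The network reads the first $W_0$ entries of $\mathcal E(a)$, and its output is padded with zeros. The sparse architecture of \cite{RWZ} is
\[
\FN^{\rm sp}(N)=\FN\big(\max\{1,\lceil C_L\log N\rceil\},\lceil C_WN\rceil,\lceil C_SN\rceil,M,B\big).
\]
The fully connected architecture $\FN^{\rm full}(N)$ is the same without the size constraint.

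\subsection{Main Results}\label{sec:main}
Define
\begin{equation}\label{eq:beta}
\beta=\begin{cases}s+1-t,& s\ge d/2,\\ (s-1)_++\alpha_0,& s<d/2,\end{cases}
\qquad
\beta^*=\begin{cases}s+1-t,& s\ge d/2,\\ \max\{s,1\}-t,& s<d/2.\end{cases}
\end{equation}
Here $\alpha_0>0$ depends only on $d$, $s$ and the contrast; it is supplied by Proposition~\ref{prop:reg}.

\begin{theorem}[Upper bounds]\label{thm:upper}
Let $\tau>0$. There are constants $C_L,C_W,C_S,B,C$ such that, with $M=1$, the following holds for all $n\ge2$, all $f\in\F$, all $\gamma$ on $\A$ and both noise models.
\begin{enumerate}
\item[(i)] For $N=\lceil n^{d/(2\beta+d)}\rceil$, every ERM over $\FN^{\rm sp}(N)$ satisfies
\[\mathcal R_{f,\gamma}(\hat G_n)\le Cn^{-\frac{2\beta}{2\beta+d}+\tau}.\]
\item[(ii)] For $N=\lceil n^{d/(2\beta+2d)}\rceil$, every ERM over $\FN^{\rm full}(N)$ satisfies
\[\mathcal R_{f,\gamma}(\hat G_n)\le Cn^{-\frac{\beta}{\beta+d}+\tau}.\]
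\item[(iii)] If $s>d/2$, there is a FrameNet class of depth $O(\log^3n)$, independent of $f$ and $\gamma$, over which every ERM satisfies
\[\mathcal R_{f,\gamma}(\hat G_n)\le C\Big(\frac{\log^7n}{n}\Big)^{\frac{2\beta}{2\beta+d}}.\]
\end{enumerate}
\end{theorem}

For $t=0$, even the fully connected rate in (ii) is faster than the sparse rate \eqref{eq:old}. The next theorem shows that no choice of architecture parameters improves on (i) when $s\ge d/2$, even if the choice depends on $f$ and $\gamma$.

\begin{theorem}[Lower bound for FrameNet]\label{thm:lower}
Consider white noise. Let $f\in\F$ be smooth and nonzero, and let $\tau>0$. If $s<d/2$, assume that the contrast exceeds a constant depending on $d,s,t,\tau$. Then there are a probability measure $\gamma$ on $\A$ and $c>0$ such that, for every $n\ge2$ and every class $\FN(L,W,S,M,B)$, some ERM over this class satisfies
\[
\mathcal R_{f,\gamma}(\hat G_n)\ge c\,n^{-\frac{2\beta^*}{2\beta^*+d}-\tau}.
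\]
If $s>d/2$, the factor $n^{-\tau}$ can be replaced by $(\log n)^{-2}$.
\end{theorem}

The ERM in Theorem~\ref{thm:lower} can be obtained from any given one by conjugating with a fixed change of signs. If minimizers are almost surely unique, it is therefore the given one.

\begin{theorem}[Minimax lower bound]\label{thm:minimax}
Consider white noise, and let $s\ge d/2$ and $\tau>0$. There is $c>0$ such that for every $\gamma$ on $\A$ and every $n\ge2$,
\[
\inf_{\hat G_n}\sup_{f\in\F}\mathcal R_{f,\gamma}(\hat G_n)\ge c\,n^{-\frac{2\beta}{2\beta+d}-\tau},
\]
where the infimum is over all estimators. If $s>d/2$, one can take $\tau=0$.
\end{theorem}

The three theorems with $t=0$ give Theorem~\ref{thm:intro}. For $t=1$ they identify the best contrast-independent exponent for FrameNet at every smoothness. It is $2\beta^*/(2\beta^*+d)$, with $\beta^*=s$ for $s\ge d/2$ and $\beta^*=(s-1)_+$ for $s<d/2$. In particular, if $s\le1$ and $s<d/2$, there is an algebraic rate at each contrast, but its exponent necessarily tends to zero as the contrast grows.

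\begin{remark}[Product measures]
Theorem 4.2 of \cite{RWZ} concerns inputs $\bar a+R\sum_j\mu_j^{-\mathfrak s}z_j\xi_j$ with independent uniform $z_j\in[-1,1]$ and $\mathfrak s>3d/2$. It gives the exponent $\kappa/(\kappa+1)$ with $\kappa\le(\mathfrak s+1-t)/d-1$. For smooth $\bar a$ these inputs are bounded in $H^s$ for all $s<\mathfrak s-d/2$. Hence, under uniform ellipticity, Theorem~\ref{thm:upper} gives $\kappa=2(\mathfrak s+1-t)/d-1$ for all $\mathfrak s>d$.
\end{remark}

\section{Learning the Darcy Operator with FrameNet}\label{sec:upper}
We estimate in turn the regularity of solutions, the error of a spectral scheme, and the cost of emulating it. The proofs of these three results are in Appendix~\ref{app:upper}.

\subsection{Regularity}
For $2<p\le\infty$ put $\beta_p=s(1-2/p)$.

\begin{proposition}\label{prop:reg}
The bound
\begin{equation}\label{eq:reg}
\|u\|_\infty+\|\nabla u\|_p+\|u\|_{\B^{1+\beta_p}}\lesssim1,\qquad u=G_f(a),\quad a\in\A,\quad f\in\F,
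\end{equation}
holds in the following cases:
\begin{enumerate}
\item[(i)] for $p=\infty$, if $s>d/2$;
\item[(ii)] for each finite $p$, with a constant depending on $p$, if $s=d/2$;
\item[(iii)] for some $p$ such that $\alpha_0:=\beta_p-(s-1)_+>0$, if $s<d/2$. This $p$ depends only on $d$, $s$ and the contrast.
\end{enumerate}
If $s\ge d/2$, then moreover $\|G_g(a)\|_{H^{2-\nu}}\lesssim\|g\|_2$ for all $a\in\A$ and all mean-zero $g\in L^2$.
\end{proposition}

\subsection{A Clipped Spectral Scheme}
Let $K\ge2$ be a power of two. Let $V_K$ be the space of real mean-zero trigonometric polynomials with frequencies $|k|\le K$. Let $\Gamma\subset\T$ be the uniform grid with $8K$ points in each direction. We equip it with the normalized counting measure and the corresponding inner product $\langle\cdot,\cdot\rangle_\Gamma$. On $\Gamma$ define
\[
a_K=\Pi_{4K}a,\qquad b=\min\{2\amax,\max\{\amin/2,a_K\}\}.
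\]
Let $u_K\in V_K$ be the solution of
\begin{equation}\label{eq:scheme}
\langle b\nabla u_K,\nabla v\rangle_\Gamma=\langle f,v\rangle\qquad\text{for all }v\in V_K.
\end{equation}
Since $\langle\nabla v,\nabla v\rangle_\Gamma=\|\nabla v\|_2^2$ on $V_K$, this problem is uniformly coercive.

\begin{proposition}\label{prop:scheme}
For $a\in\A$ and $f\in\F$ we have $\|G_f(a)-u_K\|_{\Y}\lesssim K^{-\beta+2\nu}$.
\end{proposition}

\subsection{Approximation Theory}
The parameter $m$ in the next result trades depth for width.

\begin{theorem}\label{thm:approx}
There is a constant $C$ with the following property. Let $2\le m\le K$ be powers of two and $\lambda=\lceil\log K/\log m\rceil$. For each $f\in\F$ there is
\[
G\in\FN\big(C\lambda^2\log K,\ Cm^2K^d,\ Cm^2K^d\lambda^2\log K,\ 1,\ C\big)
\]
such that $\sup_{a\in\A}\|G(a)-G_f(a)\|_\Y\le CK^{-\beta+2\nu}$.
\end{theorem}

\subsection{Statistical Theory}
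We use the following facts from \cite[Theorem 2.5(i), Corollary 2.7 and Lemma 3.12]{RWZ}. The class $\mathbf G=\FN(L,W,S,M,B)$ is compact in the supremum norm over $\A$, and ERMs over it exist. Its metric entropy in that norm is at most
\[
H(\delta)=(S+1)\log\big(2^{L+6}L^2M^{L+1}W^{L+4}\max\{1,\delta^{-1}\}\big).
\]
Let $\|G-G_f\|_\Y\le F_\infty$ on $\A$ for all $G\in\mathbf G$. Let $\Psi(\delta)\ge\int_0^\delta\sqrt{H}$ be such that $\Psi(\delta)/\delta^2$ is nonincreasing. There is a universal $C$ such that, if $\sqrt n\delta_n^2\ge C\sigma\Psi(\delta_n)$ and $n\delta_n^2\ge CF_\infty^2H(\delta_n)$, then every ERM satisfies, in both noise models,
\[
\mathcal R_{f,\gamma}(\hat G_n)\le C\Big(\delta_n^2+\frac{\sigma^2+F_\infty^2}{n}\Big)+8\inf_{G\in\mathbf G}\|G-G_f\|_{L^2(\gamma)}^2 .
\]
For $M=1$ and $B\lesssim1$ we have $F_\infty\lesssim1$. Taking $\Psi(\delta)\simeq\delta\,[S(L\log(2W)+\log_+\delta^{-1})]^{1/2}$, we obtain
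\begin{equation}\label{eq:oracle}
\mathcal R_{f,\gamma}(\hat G_n)\lesssim\inf_{G\in\mathbf G}\|G-G_f\|_{L^2(\gamma)}^2+\frac{S(L\log(2W)+\log n)}{n}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a small $\delta>0$ and apply Theorem~\ref{thm:approx} with $K\simeq N^{(1-\delta)/d}$ and $m\simeq K^{\delta/4}$. Then $\lambda$ is bounded and $m^2K^d\log K\lesssim N$. For suitable constants, the approximant therefore lies in $\FN^{\rm sp}(N)\subset\FN^{\rm full}(N)$. Its squared error is $O(N^{-2(1-\delta)(\beta-2\nu)/d})$.

The last term of \eqref{eq:oracle} is $O(Nn^{-1}\log^2n)$ for the sparse class. It is $O(N^2n^{-1}\log^3n)$ for the fully connected class, whose size is $O(N^2\log(2N))$. Taking $\delta$ and $\nu$ small proves (i) and (ii).

For (iii), use the class in Theorem~\ref{thm:approx} with $m=2$. Then \eqref{eq:oracle} gives the bound $K^{-2\beta}+K^dn^{-1}\log^7n$, and we choose $K\simeq(n/\log^7n)^{1/(2\beta+d)}$.
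\end{proof}

\section{Lower Bounds}\label{sec:lower}
In this section the noise is white. We prove Theorem~\ref{thm:lower} here and Theorem~\ref{thm:minimax} in Appendix~\ref{app:minimax}.

\subsection{Sign Symmetry}
\begin{lemma}\label{lem:sign}
Let $g_j(a)=\langle G_f(a),\eta_j\rangle_\Y$ and $V=\operatorname{span}\{\eta_j:\|g_j\|_{L^2(\gamma)}^2>\sigma^2/n\}$. Over every FrameNet class there is an ERM with
\[
\mathcal R_{f,\gamma}(\hat G_n)\ge\frac1{4e^2}\int\dist_\Y(G_f(a),V)^2\,d\gamma(a).
\]
\end{lemma}

\begin{proof}
The integral equals $\sum_{j:\eta_j\notin V}\|g_j\|_{L^2(\gamma)}^2$. Choose a finite set $J$ of these indices that carries at least half of the sum. For $\zeta\in\{\pm1\}^J$ let $T_\zeta$ be the isometry of $\Y$ that multiplies $\eta_j$ by $\zeta_j$ for $j\in J$ and fixes the other basis vectors. Changing signs in the output layer shows that the class is invariant under $G\mapsto T_\zeta G$.

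Let $\hat G$ be any ERM and put $\hat G^\zeta=T_\zeta\hat G\big((a_i,T_\zeta y_i)_{i\le n}\big)$. This is again an ERM. White noise is invariant under $T_\zeta$, so the risk of $\hat G^\zeta$ at $G_f$ equals the risk of $\hat G$ at the ground truth $T_\zeta G_f$.

Let $P_\pm$ be the laws of the data under two such ground truths whose signs differ only at $j$. Their Kullback--Leibler divergence is $2n\|g_j\|_{L^2(\gamma)}^2/\sigma^2\le2$. Hence $\int\min\{dP_+,dP_-\}\ge e^{-2}/2$ by \cite[Lemma 2.6]{Tsy}. In $L^2(\gamma)$ we have $\|g-g_j\|^2+\|g+g_j\|^2\ge2\|g_j\|^2$ for every $g$. So the mean of the two risks in coordinate $j$ is at least $e^{-2}\|g_j\|^2/2$. Averaging over $\zeta$ and summing over $j\in J$ shows that some $\hat G^\zeta$ satisfies the claim.
\end{proof}

\subsection{Hard Input Distributions}
Put $\varsigma=s+1-\nu$ if $s\ge d/2$, and $\varsigma=\max\{s,1\}$ if $s<d/2$. Proposition~\ref{prop:reg} gives, uniformly in $a\in\A$,
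\begin{equation}\label{eq:tails}
\|(I-\Pi_K)G_f(a)\|_2\lesssim K^{-\varsigma},\qquad
\sum_{j>N}\langle G_f(a),\eta_j\rangle_\Y^2\lesssim N^{-2(\varsigma-t)/d}.
\end{equation}
The next proposition is proved in Appendices~\ref{app:smooth} and~\ref{app:rough}. It says that the first bound is nearly attained in about $K^d$ independent directions.

\begin{proposition}\label{prop:hard}
Let $f\in\F$ be smooth and nonzero. If $s<d/2$, let the contrast be large enough in terms of $d,s,\nu$. For every sufficiently large $K$ there is a random pair $(a,\omega)\in\A\times L^2(\T)$ with $\|\omega\|_2=1$ such that
\begin{enumerate}
\item[(a)] $\langle(I-\Pi_K)G_f(a),\omega\rangle\gtrsim K^{-\varsigma-\nu}$ almost surely;
\item[(b)] $\E\langle v,\omega\rangle^2\lesssim K^{-d}\|v\|_2^2$ for every $v\in L^2$ with $\hat v(k)=0$ for $|k|<K/2$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
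Let $\gamma_K$ be the law of $a$ in Proposition~\ref{prop:hard}. Let $V\subset\Y$ be a finite-dimensional subspace, let $Q=I-\Pi_K$, and let $P$ be the $L^2$-orthogonal projection onto $QV$. Summing (b) over an orthonormal basis of $QV$ gives $\E\|P\omega\|_2^2\lesssim K^{-d}\dim V$. For $u=G_f(a)$, using \eqref{eq:tails},
\[
\langle Qu,\omega\rangle\le\|(I-P)Qu\|_2+\|Qu\|_2\|P\omega\|_2\lesssim K^{-t}\dist_\Y(u,V)+K^{-\varsigma}\|P\omega\|_2 .
\]
Take expectations and use (a) and Jensen's inequality. For a small constant $c>0$ we get
\begin{equation}\label{eq:width}
\dim V\le cK^{d-2\nu}\quad\Longrightarrow\quad\int\dist_\Y(G_f(a),V)^2\,d\gamma_K(a)\gtrsim K^{-2(\varsigma-t+\nu)}.
\end{equation}

Let $\gamma$ be the normalization of $\sum_{i\ge i_0}i^{-2}\gamma_{2^i}$, with $i_0$ large. Let $V$ be the space in Lemma~\ref{lem:sign}. By \eqref{eq:tails}, for every $N$,
\[
\dim V\le N+\frac n{\sigma^2}\sum_{j>N}\|g_j\|_{L^2(\gamma)}^2\lesssim N+nN^{-2(\varsigma-t)/d}.
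\]
Hence $\dim V\le Cn^{d/(2(\varsigma-t)+d)}$. Choose the least $K=2^i$, $i\ge i_0$, for which this bound is at most $cK^{d-2\nu}$. Lemma~\ref{lem:sign} and \eqref{eq:width} yield an ERM with risk $\gtrsim(\log n)^{-2}K^{-2(\varsigma-t+\nu)}$. If $s>d/2$, then $\nu=0$ and $\varsigma-t=\beta^*$, which gives the claim. Otherwise it follows by taking $\nu$ small.
\end{proof}

\begin{remark}
The proof does not use the encoder. Of the decoder it uses only orthonormality and the second bound in \eqref{eq:tails}. So Theorem~\ref{thm:lower} holds for every orthonormal basis of $\Y$ with that approximation property.
\end{remark}

\section{Conclusions}
For $s\ge d/2$, least squares over FrameNet learns the Darcy operator in $H^t$, $0\le t\le1$, with exponent $2(s+1-t)/(2(s+1-t)+d)$. Neither the exponent nor the range of $s$ can be improved. For the $H^1$-loss, the best contrast-independent exponent is determined for all $s>0$.

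Some questions remain. For $s<d/2$ and $t<1$ our upper and lower exponents differ, and for $s<d/2$ we do not know the exact exponent at a given contrast. We have not determined the optimal power of $\log n$, or whether the fully connected rate is sharp. Our lower bounds concern white noise only.

\appendix
\section{Proofs of Section~\ref{sec:upper}}\label{app:upper}
\subsection{Proof of Proposition~\ref{prop:reg}}
Convolution with a nonnegative radial mollifier preserves $\A$ and $\F$, and the corresponding solutions converge in $H^1$. We may therefore assume that $a$ and $f$ are smooth. The energy estimate gives $\|u\|_{H^1}\lesssim1$. Since $H^{d/2-1}\subset L^d$, we have $\|f\|_d\lesssim1$. The De Giorgi--Nash--Moser theorem \cite[Theorem 8.24]{GT} then gives
\begin{equation}\label{eq:holder}
\|u\|_{C^\alpha}\lesssim1
\end{equation}
for some $\alpha\in(0,1)$ depending only on $d$ and the contrast.

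\paragraph{Step 1: Integrability implies smoothness.}
We show that, for $2<p\le\infty$,
\begin{equation}\label{eq:step1}
\|\nabla u\|_{\B^{\beta_p}}\lesssim\|\nabla u\|_p+\|f\|_{H^{\beta_p-1}}.
\end{equation}
Let $\Delta_zv=v(\cdot+z)-v$. For an integer $J>r$, the norm of $\B^r$ is equivalent to $\|v\|_2+\sup_z|z|^{-r}\|\Delta_z^Jv\|_2$. If $0<\theta\le1$, $1/q=\theta/2+(1-\theta)/p$ and $i>\theta r$ is an integer, then
\begin{equation}\label{eq:interp}
\|\Delta_z^iv\|_q\lesssim|z|^{\theta r}\|v\|_{\B^r}^\theta\|v\|_p^{1-\theta}.
\end{equation}
Indeed, by H\"older's inequality the Littlewood--Paley block of $v$ at frequency $2^j$ has $L^q$-norm $\lesssim2^{-j\theta r}\|v\|_{\B^r}^\theta\|v\|_p^{1-\theta}$. Applying $\Delta_z^i$ contributes the factor $\min\{1,2^j|z|\}^i$, and we sum over $j$.

Fix an integer $J>s$. Put $g=\nabla u$, $X=\|g\|_{\B^{\beta_p}}$ and $Y=\|g\|_p$. Apply $\Delta_z^J$ to \eqref{eq:darcy}, test with $\Delta_z^Ju$, and use the discrete Leibniz rule. This gives
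\[
\|\Delta_z^Jg\|_2\lesssim|z|^{\beta_p}\|f\|_{H^{\beta_p-1}}+\sum_{i=1}^J\big\|(\Delta_z^ia)\,(\Delta_z^{J-i}g)(\cdot+iz)\big\|_2 .
\]
For $a$, use \eqref{eq:interp} with $(r,p,\theta)$ equal to $(s,\infty,(i/J)(1-2/p))$. For $g$, use it with $(\beta_p,p,1-i/J)$ if $i<J$, and use the $L^p$-norm if $i=J$. The two reciprocal exponents add up to $1/2$, so the $i$th term is $\lesssim|z|^{\beta_p}X^{1-i/J}Y^{i/J}$. Young's inequality now gives \eqref{eq:step1}. It remains to bound $\|\nabla u\|_p$.

\paragraph{Step 2: The cases $s>d/2$ and $s<1$.}
If $s>d/2$, then $\|g\|_\infty\le\delta\|g\|_{\B^s}+C_\delta\|g\|_2$ for every $\delta>0$. Inserting this into \eqref{eq:step1} with $p=\infty$ proves (i). Meyers' theorem \cite{Mey} gives $\|\nabla u\|_p\lesssim\|f\|_{W^{-1,p}}\lesssim\|f\|_d$ for some $p>2$ depending only on $d$ and the contrast. This proves (iii) for $s<1$.

\paragraph{Step 3: The case $1\le s\le d/2$.}
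The Gagliardo--Nirenberg inequality \cite{BM} gives
\[\|\nabla a\|_{2s}\lesssim\|a\|_{H^s}^{1/s}\|a\|_\infty^{1-1/s}\lesssim1.\]
Let $\alpha\in(0,1)$ be any exponent for which \eqref{eq:holder} holds. Put $p=2s/(1-\alpha)$ and $q=2s/(2-\alpha)$. Then $1<q<d$ and $1/q=1/(2s)+1/p$. Since $-a\Delta u=f+\nabla a\cdot\nabla u$, the Calder\'on--Zygmund inequality yields $\|\nabla^2u\|_q\lesssim1+\|\nabla u\|_p$.

Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Comparing $\nabla u(x)$ with its mean over $B_r(x)$ gives
\[|\nabla u(x)|\lesssim r\,\mathcal M(\nabla^2u)(x)+r^{\alpha-1}\|u\|_{C^\alpha}\qquad\text{for all }r>0.\]
Optimizing in $r$ and applying the maximal theorem gives Nirenberg's inequality \cite{Nir} in the form $\|\nabla u\|_p\lesssim\|\nabla^2u\|_q^{\theta}$, where $\theta=(1-\alpha)/(2-\alpha)=q/p$. As $\theta<1$, we conclude that $\|\nabla u\|_p\lesssim1$. Here $\beta_p=s-1+\alpha$, which proves (iii).

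\paragraph{Step 4: The endpoint $s=d/2$.}
By Step 3 it suffices to prove \eqref{eq:holder} for every $\alpha\in(0,1)$. We use a compactness argument in the style of \cite{Caf}. Fix $\vartheta\in(0,1/2)$ such that harmonic functions satisfy $\osc_{B_\vartheta}v\le\frac12\vartheta^\alpha\osc_{B_1}v$.

We claim that there is $\delta>0$ with the following property. If $\amin\le\tilde a\le\amax$, if $\tilde a$ is within $\delta$ of a constant in $L^1(B_1)$, and if $-\nabla\cdot(\tilde a\nabla v)=\tilde f$ in $B_1$, then
\[
\osc_{B_\vartheta}v\le\vartheta^\alpha\max\{\osc_{B_1}v,\ \delta^{-1}\|\tilde f\|_{L^d(B_1)}\}.
\]
Otherwise take counterexamples with $\delta\to0$, normalized so that $v(0)=0$ and the maximum equals one. By the interior H\"older and Caccioppoli estimates, a subsequence converges locally uniformly and weakly in $H^1_{\rm loc}$. The limit is harmonic and contradicts the choice of $\vartheta$.

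Choose $\kappa\in(0,1)$ with $\amax|B_\kappa|\le\delta/2$. By Poincar\'e's inequality on $B_1\setminus B_\kappa$, there is $\kappa'>0$ such that $\|\nabla\tilde a\|_{L^d(B_1\setminus B_\kappa)}\le\kappa'$ implies the required closeness to a constant. Fix a center $x$ and put $r_j=\vartheta^j/4$. The annuli $B_{r_j}(x)\setminus B_{\kappa r_j}(x)$ have bounded overlap, and $\|\nabla a\|_d\lesssim1$. So the $L^d$-norm of $\nabla a$ exceeds $\kappa'$ on only $O(1)$ of them. This norm is invariant under rescaling. Consequently
\[o_j=\max\{\osc_{B_{r_j}(x)}u,\ \delta^{-1}r_j\|f\|_d\}\]
satisfies $o_{j+1}\le\vartheta^\alpha o_j$ for all but $O(1)$ indices, and $o_{j+1}\le o_j$ always. Hence $o_j\lesssim r_j^\alpha$ uniformly in $x$. This proves (ii).

\paragraph{Step 5: Sources in $L^2$.}
Let $s\ge d/2$. On mean-zero functions, the linear map $g\mapsto G_g(a)$ is bounded from $H^{-1}$ to $H^1$. By (i) and (ii) it is also bounded from $H^{s-1}$ to $\B^{s+1-\nu/2}$. Both bounds are uniform in $a$. If $s>1$, real interpolation with parameters $(1/s,2)$ gives boundedness from $L^2$ to $H^{2-\nu/(2s)}\subset H^{2-\nu}$. If $s=1$, then $\nu>0$ and we use $\B^{2-\nu/2}\subset H^{2-\nu}$. \qed

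\subsection{Proof of Proposition~\ref{prop:scheme}}
Let $u=G_f(a)$. Take $p$ from Proposition~\ref{prop:reg}, with $p=d/\nu$ if $s=d/2$.

\paragraph{Step 1: The effect of clipping.}
For $v,w\in V_K$, the function $\nabla w\cdot\nabla v$ has frequencies $|k|\le2K$, where $a$ and $a_K$ have the same Fourier coefficients. Its product with $a_K$ has frequencies $|k|\le6K$, so it is integrated exactly by the grid. Hence
\[
E(w,v):=\langle b\nabla w,\nabla v\rangle_\Gamma-\langle a\nabla w,\nabla v\rangle=\langle(b-a_K)\nabla w,\nabla v\rangle_\Gamma .
\]
We have $\|a_K\|_\infty\lesssim1$ and $\|\nabla a_K\|_\infty\lesssim K$. Around each node with $b\ne a_K$ there is therefore a ball of radius $c/K$ on which $|a_K-a|\ge\amin/4$. For small $c$ these balls are disjoint. Since $\|a-a_K\|_2\lesssim K^{-s}$, there are $O(K^{d-2s})$ such nodes. Thus
\begin{equation}\label{eq:clip}
\|b-a_K\|_{L^q(\Gamma)}\lesssim K^{-2s/q},\qquad1\le q<\infty .
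\end{equation}
If $s>d/2$ and $K$ is large, there are no such nodes and $E=0$.

\paragraph{Step 2: The $H^1$-error.}
Put $w=\Pi_Ku$ and $v=u_K-w$. By \eqref{eq:scheme},
\[
\tfrac12\amin\|\nabla v\|_2^2\le\langle b\nabla v,\nabla v\rangle_\Gamma=\langle a\nabla(u-w),\nabla v\rangle-E(w,v).
\]
The Marcinkiewicz--Zygmund inequality for trigonometric polynomials gives $\|\nabla w\|_{L^p(\Gamma)}\lesssim\|\nabla w\|_p\lesssim1$. So \eqref{eq:clip} with $1/q=1/2-1/p$ yields $|E(w,v)|\lesssim K^{-\beta_p}\|\nabla v\|_2$. Together with \eqref{eq:reg}, this shows
\begin{equation}\label{eq:H1}
\|u_K-w\|_{H^1}+\|u-u_K\|_{H^1}\lesssim K^{-\beta_p}.
\end{equation}
For $s<d/2$ we have $\beta_p=\beta$, and the proof is complete.

\paragraph{Step 3: The $L^2$-error for $s\ge d/2$.}
Now $\beta_p=s-\nu$. Put $e=u-u_K$ and $z=G_e(a)$, so that $\|z\|_{H^{2-\nu}}\lesssim\|e\|_2$. Then
\[
\|e\|_2^2=\langle a\nabla e,\nabla(z-\Pi_Kz)\rangle+E(u_K,\Pi_Kz).
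\]
By \eqref{eq:H1}, the first term is $\lesssim K^{-s-1+2\nu}\|e\|_2$. If $s>d/2$, the second term vanishes for large $K$, and bounded $K$ are covered by \eqref{eq:H1}. If $s=d/2$, the Bernstein--Nikolskii inequality and the Cauchy--Schwarz inequality for Fourier series give
\[
\|\nabla u_K\|_\infty\lesssim K^{d/2}\|\nabla(u_K-w)\|_2+K^{d/p}\|\nabla w\|_p\lesssim K^\nu,\qquad
\|\nabla\Pi_Kz\|_\infty\lesssim K^{d/2-1+\nu}\|e\|_2 .
\]
By \eqref{eq:clip} with $q=1$, the second term is then also $\lesssim K^{-s-1+2\nu}\|e\|_2$. Thus $\|e\|_2\lesssim K^{-s-1+2\nu}$. Interpolation with \eqref{eq:H1} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:approx}}
We first construct a network of depth $O(\lambda\log K)$ whose parameters are bounded by $K^{O(1)}$. Each layer will have $O(m^2K^d)$ neurons and nonzero parameters. Values are carried through layers by means of $x=x_+-(-x)_+$.

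\paragraph{Step 1: Fourier transforms.}
The mixed-radix Cooley--Tukey factorization \cite{VL} writes the discrete Fourier transform of length $8K$ as a product of $O(\lambda)$ matrices. Each has at most $m$ nonzero entries per row, of modulus at most one. We apply it in each coordinate direction and separate real and imaginary parts. The passage between the $\xi_j$ and complex exponentials has $O(1)$ entries per row. Hence the transform on $\Gamma$ and its adjoint are realized exactly by $O(\lambda)$ layers of the stated kind. Combining this with a diagonal scaling and with
\[b=\amin/2+(a_K-\amin/2)_+-(a_K-2\amax)_+,\]
we compute the vector $b$ from the first $O(K^d)$ entries of $\mathcal E(a)$.

\paragraph{Step 2: Products.}
Let $q(x)=x(1-x)$ on $[0,1]$, and let $q_m$ be its piecewise linear interpolant at the nodes $j/m$. Let $T$ be the piecewise linear function with $T(j/m)=j\bmod2$. Checking on each subinterval gives $q=q_m+m^{-2}q\circ T$. Therefore
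\[
\Big|q-\sum_{i=0}^{J-1}m^{-2i}q_m\circ T^i\Big|\le m^{-2J},
\]
where $T^i$ is the $i$th iterate. Both $q_m$ and $T$ are linear combinations of the functions $(x-j/m)_+$, $0\le j<m$, with coefficients $O(m)$. So the sum is a network of depth $O(J)$ with $O(m^2)$ parameters per layer. By rescaling and the identity $4xy=|x+y|^2-|x-y|^2$, we obtain a network $\tilde\times$ with
\[|x\,\tilde\times\,y-xy|\le K^{-s-1}\qquad\text{for }|x|,|y|\le Z,\]
for any prescribed $Z\lesssim K^{d/2}$. It has depth $O(\lambda)$ and $O(m^2)$ parameters per layer.

\paragraph{Step 3: The iteration.}
Equip $V_K$ with the inner product $\langle\nabla\cdot,\nabla\cdot\rangle$ and its norm $\|\cdot\|$, and represent its elements by their Fourier coefficients. The map $\mathsf D:v\mapsto\nabla v|_\Gamma$ is an isometry into $L^2(\Gamma)^d$. By Step 1, $\mathsf D$ and $\mathsf D^*$ need $O(\lambda)$ layers. Problem \eqref{eq:scheme} reads $\mathsf D^*(b\,\mathsf Du_K)=F$, where $F\in V_K$ represents $f$ and $\|F\|\lesssim1$. The symmetric operator $\mathsf D^*b\,\mathsf D$ has its spectrum in $[\amin/2,2\amax]$. Define
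\[
v^0=0,\qquad v^{j+1}=v^j+\frac1{2\amax}\big(F-\mathsf D^*(b\,\tilde\times\,\mathsf Dv^j)\big),
\]
where $\tilde\times$ acts node by node and $F$ is stored in the biases. Put $\vartheta=1-\amin/(4\amax)$. As long as all factors are bounded by $Z$, we have
\[\|v^{j+1}-u_K\|\le\vartheta\|v^j-u_K\|+CK^{-s-1},\]
with $C$ independent of $Z$. Also $\|\mathsf Dv\|_{L^\infty(\Gamma)}\le(8K)^{d/2}\|v\|$. If $Z$ is a large multiple of $K^{d/2}$, induction shows that the factors stay bounded by $Z$ and that
\[
\|v^j-u_K\|\lesssim\vartheta^j+K^{-s-1}\qquad\text{for all }j .
\]
We stop after $O(\log K)$ steps and output the coefficients of the last iterate in the basis $(\eta_j)$. The error bound follows from Proposition~\ref{prop:scheme}, since $\beta\le s+1$.

The induction uses only $\amin/2\le b\le2\amax$, which holds for every input vector. So the output has Euclidean norm $O(1)$ on the whole input cube.

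\paragraph{Step 4: Reducing the weights.}
The network has $L_0=O(\lambda\log K)$ affine layers, with parameters bounded by $m^J$ for some integer $J=O(\lambda)$. In layer $l$, divide the weights by $m^J$ and the biases by $m^{Jl}$. By positive homogeneity, this multiplies the output by $m^{-JL_0}$, and all parameters now have modulus at most one.

To restore the factor, split each output into its positive and negative parts, and represent each part by $m$ equal neurons. A layer that joins two such groups by $m^2$ unit weights multiplies the common value by $m$. Thus $O(JL_0)=O(\lambda^2\log K)$ further layers suffice, each with $O(m^2K^d)$ parameters. The realized function is unchanged, and the stated bounds on depth, width and size follow. \qed

\section{Proofs of Section~\ref{sec:lower}}
\subsection{Proof of Proposition~\ref{prop:hard} for $s\ge d/2$}\label{app:smooth}
Fix a constant $a_0\in(\amin,\min\{\amax,R\})$ and put $u_0=G_f(a_0)$. This function is smooth and nonzero. Choose $l\ne0$ with $\hat u_0(l)\ne0$. Let $k$ be uniformly distributed on
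\[
\{k\in\mathbb Z^d:\ K\le|k|\le2K,\ k\cdot l\ge|k||l|/2\},
\]
a set with $\simeq K^d$ elements. Put
\[a=a_0+\delta\cos(2\pi(k-l)\cdot x),\qquad \delta=cK^{-s}.\]
For small $c$ we have $a\in\A$. The solution $u=G_f(a)$ satisfies $\|\nabla(u-u_0)\|_2\lesssim\delta$ and
\[-a_0\Delta(u-u_0)=\delta\,\nabla\cdot\big(\cos(2\pi(k-l)\cdot x)\nabla u\big).\]
Taking the Fourier coefficient at $k$ gives, uniformly in $k$ as $K\to\infty$,
\[
4\pi^2a_0|k|^2\big(\hat u(k)-\hat u_0(k)\big)=\pi i\delta\,k\cdot\big(\widehat{\nabla u}(l)+\widehat{\nabla u}(2k-l)\big)=-2\pi^2\delta\,(k\cdot l)\,\hat u_0(l)+o(\delta K).
\]
Since $\hat u_0$ decays faster than any power, $|\hat u(k)|\gtrsim K^{-s-1}=K^{-\varsigma-\nu}$.

Let $\omega=\sqrt2\cos(2\pi k\cdot x+\arg\hat u(k))$. Then $\Pi_K\omega=0$ and $\langle u,\omega\rangle=\sqrt2|\hat u(k)|$, which gives (a). The possible values of $\omega$ are orthonormal, so Bessel's inequality gives (b). \qed

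\subsection{Proof of Proposition~\ref{prop:hard} for $s<d/2$}\label{app:rough}
Set $\bar s=1$ if $d=2$. If $d\ge3$, fix $\bar s\in(1,d/2)$ with $s\le\bar s\le\varsigma+\nu/2$. We write points of $\R^d$ as
\[y=(y',y''),\qquad y'=(y_1,y_2)=(\rho\cos\theta,\rho\sin\theta),\qquad y''\in\R^{d-2}.\]
If $d=2$, all terms and factors involving $y''$ or the length $\ell$ below are omitted.

\paragraph{Step 1: An angular profile.}
Fix a nonzero even function $\chi_0\in C_c^\infty(-\pi/8,\pi/8)$ with $0\le\chi_0\le1$. Let $A=1+\Lambda\chi_0$, extended with period $\pi$. Let $\alpha^2$ and $\phi>0$ be the first Dirichlet eigenvalue and eigenfunction of
\[-(A\phi')'=\alpha^2A\phi\qquad\text{on }(-\pi/4,\pi/4).\]
A test function equal to one on $[-\pi/8,\pi/8]$ in the Rayleigh quotient shows that $\alpha^2\le C/\Lambda$. Fix $\Lambda$ so large that
\begin{equation}\label{eq:alpha}
0<\alpha<\tfrac12,\qquad\frac{\bar s+2\alpha}{1-2\alpha}\le\varsigma+\nu,
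\end{equation}
and assume that $\amax\ge(1+\Lambda)\amin$. Fix also $\delta\in(0,1/2]$ with $\delta^\alpha(2\alpha^2+\alpha d)\le3\alpha^2$.

\paragraph{Step 2: A random position.}
Let $u_0=G_f(\amin)$. Since $\amin\langle\nabla u_0,\nabla f\rangle=\|f\|_2^2>0$, there is a point at which $\nabla u_0\cdot\nabla f>0$. By continuity there are $c_0>0$, $r_0\in(0,1/8)$ and nonempty open sets $U\subset\T$ and $\mathcal O\subset O(d)$ with the following property. For $(z,O)\in U\times\mathcal O$, in the coordinates $x=z+Oy$,
\begin{equation}\label{eq:mono}
\partial_{y_1}u_0\ge c_0,\qquad\partial_{y_1}f\ge0\qquad\text{for }|y|\le2r_0 .
\end{equation}
We draw $(z,O)$ from the normalized restriction of Haar measure to $U\times\mathcal O$. All estimates below are uniform in $(z,O)$.

\paragraph{Step 3: The conductivity.}
Let $r_1>0$ be a small constant, to be fixed in Step 4. Let $0<h<r_1/2$, and put $\ell=r_1h^{(2\bar s-2)/(d-2)}\le r_1$. Take $\varphi\in C_c^\infty(1/2,2)$ with $\varphi\ge0$ and $\sum_{r\in2^{\mathbb Z}}\varphi(\rho/r)=1$ for $\rho>0$. Take a smooth $\chi_1:\R^{d-2}\to[0,1]$ that equals one on $B_1$ and vanishes outside $B_2$. Define
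\[
a=\amin+\amin(A(\theta)-1)\sum_{\substack{r\in2^{\mathbb Z}\\ \delta h/2\le r\le2r_1}}\varphi\Big(\frac\rho r\Big)\chi_1\Big(\frac{y''}{\ell+2r/\delta}\Big).
\]
Then $a$ is smooth, even in $y_1$, and satisfies $\amin\le a\le\amax$. It equals $\amin$ outside $\{|y|\le Cr_1\}$, and
\begin{equation}\label{eq:exactA}
a=\amin A(\theta)\qquad\text{where }\delta h\le\rho\le r_1\text{ and }|y''|\le\ell+\rho/\delta .
\end{equation}

The term with index $r$ has support of volume $O(r^2(\ell+r)^{d-2})$, and its derivatives of order $j$ are $O(r^{-j})$. By interpolation, its $H^{s'}$-norm is $O(r^{1-s'}(\ell+r)^{(d-2)/2})$ for each fixed $s'\ge0$. Summing over $r$ gives $\|a-\amin\|_{H^s}\lesssim r_1^{1-s}$ if $d=2$. If $d\ge3$, it gives
\[
\|a-\amin\|_{H^{\bar s}}\lesssim r_1^{d/2-\bar s}+h^{1-\bar s}\ell^{(d-2)/2}=r_1^{d/2-\bar s}+r_1^{(d-2)/2}.
\]
These constants do not depend on $r_1$ or $h$. Hence $a\in\A$ when $r_1$ is small.

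\paragraph{Step 4: Positivity of the odd part.}
Let $u=G_f(a)$, $\bar y=(-y_1,y_2,y'')$ and $v(y)=u(y)-u(\bar y)$. The energy estimate gives
\[\|\nabla(u-u_0)\|_2\lesssim\|(a-\amin)\nabla u_0\|_2\lesssim r_1^{d/2}.\]
The function $u-u_0$ is harmonic outside $\{|y|\le Cr_1\}$. By the mean value property, we can fix $r_1$ so small that $|\nabla(u-u_0)|\le c_0/\pi$ on the shell $r_0\le|y|\le2r_0$. From now on constants may depend on $r_1$.

If $y$ is in the shell and $y_1>0$, then $y$ and $\bar y$ are joined within the shell by an arc of length at most $\pi y_1$. So \eqref{eq:mono} gives $v(y)\ge c_0y_1$ there. In the half-ball $\{|y|<2r_0,\ y_1>0\}$, evenness of $a$ and \eqref{eq:mono} give
\[-\nabla\cdot(a\nabla v)=f(y)-f(\bar y)\ge0 .\]
Since $v=0$ for $y_1=0$, the maximum principle shows that $v\ge0$ in the half-ball. The weak Harnack inequality \cite[Theorem 8.18]{GT}, applied along a fixed chain of balls, then yields
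\begin{equation}\label{eq:harnack}
v\gtrsim1\qquad\text{on }\{|y|\le r_0,\ y_1\ge r_1/2\},
\end{equation}
uniformly in $h$.

\paragraph{Step 5: A subsolution.}
Put
\[
D=\big(h^2+\rho^2+(|y''|-\ell)_+^2\big)^{1/2},\qquad\psi=\phi(\theta)\big(\rho^{2\alpha}-\delta^\alpha\rho^\alpha D^\alpha\big),
\]
and let $\Omega=\{|\theta|<\pi/4,\ \delta D<\rho<r_1\}$. By \eqref{eq:exactA}, $a=\amin A$ on $\Omega$. The function $D^2-h^2$ is the squared distance to a convex set. Hence $D$ is $C^{1,1}$, with $|\nabla D|\le1$ and $\Delta D^2\le2d$. It follows that $\Delta D^\alpha\le\alpha dD^{\alpha-2}$.

For functions $g$ independent of $\theta$, the equation for $\phi$ gives
\[A^{-1}\nabla\cdot(A\nabla(\phi g))=\phi\,(\Delta g-\alpha^2\rho^{-2}g).\]
Using $D\ge\rho$ and the choice of $\delta$, we obtain in $\Omega$
\begin{align*}
A^{-1}\nabla\cdot(A\nabla\psi)&=\phi\,\big(3\alpha^2\rho^{2\alpha-2}-\delta^\alpha(2\nabla\rho^\alpha\cdot\nabla D^\alpha+\rho^\alpha\Delta D^\alpha)\big)\\
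&\ge\phi\,\rho^{2\alpha-2}\big(3\alpha^2-\delta^\alpha(2\alpha^2+\alpha d)\big)\ge0 .
\end{align*}
On $\partial\Omega$ the function $\psi$ vanishes except where $\rho=r_1$. There $\psi\lesssim1$ and \eqref{eq:harnack} applies. The comparison principle therefore gives $v\gtrsim\psi$ in $\Omega$. Now $\delta D\le\rho/\sqrt2$ whenever $\rho\ge h$ and $|y''|\le\ell$. Hence
\begin{equation}\label{eq:jump}
v\gtrsim h^{2\alpha}\qquad\text{on }\{h\le\rho\le2h,\ |\theta|\le\pi/8,\ |y''|\le\ell\}.
\end{equation}

\paragraph{Step 6: The test function.}
Fix $\omega_1\in C_c^\infty(\R^2)$, odd in $y_1$, whose restriction to $y_1>0$ is nonnegative and supported in $\{1\le\rho\le2,\ |\theta|\le\pi/8\}$. Fix a nonnegative $\omega_2\in C_c^\infty(B_1)$ on $\R^{d-2}$. Normalize both in $L^2$ and put
\[
\omega(z+Oy)=\omega_0(y):=h^{-1}\ell^{-(d-2)/2}\omega_1(y'/h)\,\omega_2(y''/\ell).
\]
Then $\|\omega\|_2=1$ and $\|\omega\|_1\simeq h\ell^{(d-2)/2}\simeq h^{\bar s}$. By oddness and \eqref{eq:jump}, $\langle u,\omega\rangle\gtrsim h^{2\alpha}\|\omega\|_1$. By oddness and $\|u\|_\infty\lesssim1$,
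\[|\langle\Pi_Ku,\omega\rangle|\lesssim h\|\nabla\Pi_Ku\|_\infty\|\omega\|_1\lesssim hK\|\omega\|_1 .\]
Choose $h=(c/K)^{1/(1-2\alpha)}\le1/K$ with $c$ small, so that $hK=ch^{2\alpha}$. Then $\langle(I-\Pi_K)u,\omega\rangle\gtrsim h^{\bar s+2\alpha}$, and (a) follows from \eqref{eq:alpha}.

For (b), let $g\in L^2$ have frequencies $|k|\ge K/2$. At the cost of a constant we may average over all $(z,O)\in\T\times O(d)$. Parseval's identity in $z$ gives
\[
\E\langle g,\omega\rangle^2\lesssim\sum_k|\hat g(k)|^2\int_{O(d)}|\hat\omega_0(O^Tk)|^2\,dO,
\]
where $\hat\omega_0$ is the Fourier transform on $\R^d$. It satisfies $|\hat\omega_0(\kappa)|^2\lesssim h^2\ell^{d-2}|\hat\omega_2(\ell\kappa'')|^2$. The vector $\kappa=O^Tk$ is uniform on the sphere of radius $|k|$. Its last $d-2$ coordinates $\kappa''$ are therefore uniform on the ball of radius $|k|$. By Plancherel's theorem for $\omega_2$, the integral is $\lesssim h^2|k|^{2-d}\lesssim K^{-d}$. This proves (b). \qed

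\subsection{Proof of Theorem~\ref{thm:minimax}}\label{app:minimax}
For large $K$ let $I=\{j:K<\mu_j\le2K\}$, so that $|I|\simeq K^d$. Let $g\in\operatorname{span}\{\xi_j:j\in I\}$, $a\in\A$ and $u=G_g(a)$. We claim that
\begin{equation}\label{eq:shell}
K^{t-2}\|g\|_2\lesssim\|u\|_\Y\lesssim K^{t-2+\nu}\|g\|_2 .
\end{equation}
The lower bound follows from
\[\|g\|_{H^{-1}}^2\lesssim\langle a\nabla u,\nabla u\rangle=\langle g,u\rangle\le\|g\|_{H^{-t}}\|u\|_\Y.\]
For the upper bound, we have $\|u\|_{H^1}\lesssim K^{-1}\|g\|_2$. By Proposition~\ref{prop:reg}, also $\|u\|_2^2=\langle g,G_u(a)\rangle\lesssim K^{\nu-2}\|g\|_2\|u\|_2$. Interpolating between these two bounds proves \eqref{eq:shell}.

For $\zeta\in\{\pm1\}^I$ put $f_\zeta=\delta\sum_{j\in I}\zeta_j\xi_j$, where $\delta=cK^{1-s-d/2}$. For small $c$ these sources lie in $\F$. The map $f\mapsto G_f$ is linear. By \eqref{eq:shell}, two sign vectors differing in one entry give laws of the data with Kullback--Leibler divergence
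\[\lesssim n\delta^2K^{2t-4+2\nu}\lesssim nK^{-2\beta-d+2\nu}.\]
This is at most one when $K$ is a large multiple of $n^{1/(2\beta+d-2\nu)}$.

Given an estimator $\hat G_n$, let $\hat\zeta$ minimize $\|\hat G_n-G_{f_\zeta}\|_{L^2(\gamma)}$ over $\zeta$. The triangle inequality and \eqref{eq:shell} give
\[
\|\hat G_n-G_{f_\zeta}\|_{L^2(\gamma)}^2\ge\tfrac14\|G_{f_{\hat\zeta}}-G_{f_\zeta}\|_{L^2(\gamma)}^2\gtrsim\delta^2K^{2t-4}\,\#\{j:\hat\zeta_j\ne\zeta_j\}.
\]
By Assouad's lemma \cite[Theorem 2.12]{Tsy}, the expected number of wrong signs is $\gtrsim|I|$ for some $\zeta$. The minimax risk is therefore $\gtrsim\delta^2K^{2t-4+d}\simeq K^{-2\beta}$. This is the claim, with $\nu=0$ if $s>d/2$ and with $\nu$ small if $s=d/2$. \qed

\end{document}
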